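# Large-data scattering for the mass-critical dispersion-managed nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $L^2$ solution of the defocusing mass-critical Gabitov–Turitsyn equation scatters, in every dimension. In the focusing case we prove scattering below the mass of the NLS ground state, and this threshold is sharp. We deduce large-data scattering for NLS with strong periodic dispersion management, together with an $O(\varepsilon)$ averaging estimate that holds for all times and requires only $L^2$ data.

## 1. Introduction

Let $d\ge1$, $p=4/d$, $q=p+2$, $F(z)=|z|^pz$, $U(s)=e^{is\Delta}$ and $M(f)=\|f\|_2^2$. Strong dispersion management is modelled by
$$i\partial_tu_\varepsilon+\Theta_\varepsilon'(t)\Delta u_\varepsilon=\mu F(u_\varepsilon),\qquad \Theta_\varepsilon(t)=t+\operatorname{dist}(t/\varepsilon,2\mathbb Z).\tag{1.1}$$
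The dispersion thus alternates between $1+\varepsilon^{-1}$ and $1-\varepsilon^{-1}$. The averaged model is the Gabitov–Turitsyn equation [GT]
$$i\partial_tu+\Delta u=\mu\,\mathcal N(u),\qquad \mathcal N(f)=\int_0^1U(-\sigma)F(U(\sigma)f)\,d\sigma .\tag{1.2}$$
The sign $\mu=1$ is defocusing and $\mu=-1$ is focusing. Let $Q$ be the ground state of $\Delta Q-Q+Q^{1+p}=0$. Put $m_*=\infty$ if $\mu=1$, and $m_*=M(Q)$ if $\mu=-1$.

### Previous results

- Choi, Lee and Lee [CLL] proved scattering for (1.2) for small $L^2$ data when $d=1,2$.
- Kawakami and Murphy [KM] proved small-data scattering in all dimensions. They also proved defocusing large-data scattering for data in a weighted $H^1$ space and powers larger than $4/d$. Their estimates degenerate at $p=4/d$, and they posed this case as an open problem for $d\ge1$.
- Murphy [M] proved, for $d=2$ and $\mu=1$, that any fixed profile scatters once it is dilated to a sufficiently large scale. He noted that the general problem remained open, and asked what the small-scale limit of (1.2) is.
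- The averaging theorems for strong management in [ZGJT, CL] concern bounded time intervals and smoother data. Global-in-time averaging was proved in [CMV] in the different regime of fast management, where the limit is the ordinary NLS.

### New results

**Theorem 1.** *Let $d\ge1$ and $m<m_*$. Every solution of (1.2) with $M(u(0))\le m$ satisfies*
$$\int_{\mathbb R}\int_0^1\|U(\sigma)u(t)\|_q^q\,d\sigma\,dt\le C(m).\tag{1.3}$$
*It scatters: $U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. If $\mu=-1$, there are non-scattering solutions of every mass greater than $M(Q)$.*

**Theorem 2.** *Let $d\ge1$ and $m<m_*$. There is $\varepsilon_0(m)>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and $M(u_0)\le m$, then the solution of (1.1) with data $u_0$ is global, $\|u_\varepsilon\|_{L^q(\mathbb R^{1+d})}\le C(m)$, and $U(-\Theta_\varepsilon(t))u_\varepsilon(t)$ converges in $L^2$ as $t\to\pm\infty$. If $u$ solves (1.2) with the same data, then*
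$$\sup_{t\in\mathbb R}\|u_\varepsilon(t)-U(\Theta_\varepsilon(t)-t)u(t)\|_2\le C(m)\,\varepsilon .$$

No symmetry, decay or additional regularity is assumed. We make no claim about focusing solutions of mass exactly $M(Q)$.

### Method

The starting point is Kawakami's treatment [K] of a different equation, whose nonlinearity is averaged over a harmonic oscillator flow. He regards the averaging variable as a second time. Strichartz estimates in the two times can then be combined, and the flux of kinetic energy is an exact derivative in the second time.

In his periodic setting the resulting boundary terms cancel. Here they survive, and the virial of (1.2) becomes
$$2\|\nabla f\|_2^2+\frac{2\mu}{q}\big(\|f\|_q^q+\|U(1)f\|_q^q\big),$$
which is coercive below $m_*$.

We follow the concentration-compactness scheme of [KeM, TVZ]. Section 3 identifies the large- and small-scale limits and produces a compact solution, which lies only in $L^2$. Section 4 proves a long-time estimate, in the spirit of Dodson [D], at frequency $K$ on intervals much longer than $K^2$. It shows that the nonlinearity has more than one derivative on time average. Section 5 uses this to run a localized virial argument. Section 6 proves Theorem 2.

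## 2. Tools

We write $\langle f,g\rangle=\int f\bar g$, $D=-i\nabla$ and $g_y=g(\cdot-y)$. Dyadic numbers belong to $\{1,2,4,\dots\}$. We use the following published results.

**(A) Strichartz estimates** [KT]. We use the homogeneous, dual and retarded estimates for the pair $(q,q)$ and, if $d\ge3$, for $(2,2^*)$, where $2^*=2d/(d-2)$. Also $\|U(s)f\|_q\lesssim|s|^{-2/q}\|f\|_{q'}$, and convolution with $|s|^{-2/q}$ maps $L^{q'}(\mathbb R)$ to $L^q(\mathbb R)$.

**(B) Christ–Kiselev lemma** [ChK]. If an integral operator is bounded from $L^a_t$ to $L^b_t$ (Banach-valued) and $a<b$, then so is its truncation to $t'<t$, with comparable norm.

**(C) Sharp Gagliardo–Nirenberg inequality** [We]. We have $\|f\|_q^q\le\frac q2(M(f)/M(Q))^{2/d}\|\nabla f\|_2^2$, with equality for $Q$.

**(D) Dodson's theorems** [D]. Every $L^2$ solution of $i\partial_sV+\Delta V=\mu F(V)$ with mass less than $m_*$ is global and lies in $L^q(\mathbb R^{1+d})$.

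**(E) Profile decomposition** [MV, CaK, BV]; see also [TVZ]. A bounded sequence $f_n$ in $L^2$ has a subsequence such that, for every $J$,
$$U(s)f_n=\sum_{j\le J}T_n^j[U(\cdot)\phi^j](s)+U(s)r_n^J .$$
Each $T_n^j$ has the form
$$TV(s,x)=\lambda^{-d/2}e^{i(x\cdot\xi-s|\xi|^2)}V\Big(a+\frac s{\lambda^2},\frac{x-x_0-2s\xi}{\lambda}\Big).$$
Moreover:

- $M(f_n)=\sum_{j\le J}M(\phi^j)+M(r_n^J)+o(1)$;
- $\lim_J\limsup_n\|U(s)r_n^J\|_{L^q_{s,x}}=0$;
- $\|T_n^jV\cdot T_n^kV'\|_{L^{q/2}_{s,x}}\to0$ for $j\ne k$ and $V,V'\in L^q$.

### The two-time formulation

By (A), $\mathcal N$ is Lipschitz on bounded subsets of $L^2$. Also $\operatorname{Im}\langle\mathcal N(f),f\rangle=0$. Hence (1.2) is globally well posed in $L^2$ and conserves mass. The map $\mathcal N$ commutes with translations and modulations, so (1.2) is Galilean invariant.

Put
$$w(t,\sigma)=U(\sigma)u(t),\qquad \Omega_J=J\times[0,1]\times\mathbb R^d,\qquad S_J(u)=\|w\|_{L^q(\Omega_J)} .$$
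The norm $S_J(u)$ is finite for bounded $J$. Duhamel's formula reads $w=U(t+\sigma-t_0)u(t_0)-i\mu\mathcal DF(w)$, where
$$\mathcal DG(t,\sigma)=\int_{t_0}^t\int_0^1U(t+\sigma-t'-\sigma')G(t',\sigma')\,d\sigma'dt' .$$

The next lemma is a version of the estimates in [K, KM] that includes the endpoint.

**Lemma 2.1.** *For each pair $(a,r)$ in (A),*
$$\|U(t+\sigma)f\|_{L^a_{t,\sigma}L^r_x}\lesssim\|f\|_2,\qquad \|\mathcal DG\|_{L^a_{t,\sigma}L^r_x}\lesssim\|G\|_{L^{a'}_{t,\sigma}L^{r'}_x}.$$

*Proof.* The first bound is (A) for fixed $\sigma$. For the second, we may take $t,t'\ge t_0$. If the condition $t'<t$ is replaced by $t'+\sigma'<t+\sigma$, we apply the retarded estimate in $t$ for fixed $\sigma,\sigma'$.

The two conditions differ only when $|t-t'|\le1$. For fixed $t,t'$, their difference gives a retarded or advanced integral in $\sigma'$. Apply (A) in $\sigma$, and then Young's inequality in $t$. ∎

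By the dual of the first bound, (1.3) implies scattering.

**Lemma 2.2 (stability).** *Consider a measure space with a function $\mathfrak t\ge0$ whose level sets are null. Let $\mathcal T:L^{q'}\to L^q$ be linear with norm at most $C_0$. Assume that, for each $T$, the restriction of $\mathcal TG$ to $\{\mathfrak t\le T\}$ depends only on the restriction of $G$ to that set. Suppose that*
$$W=h+\mathcal TF(W),\qquad \widetilde W=h+\mathcal TF(\widetilde W)+e,\qquad\|\widetilde W\|_q\le\Lambda,$$
*and that $W\in L^q(\{\mathfrak t\le T\})$ for all $T$. If $\|e\|_q$ is small in terms of $\Lambda$ and $C_0$, then $\|W-\widetilde W\|_q\le C(\Lambda,C_0)\|e\|_q$.*

*Proof.* Divide the range of $\mathfrak t$ into boundedly many intervals on which $\|\widetilde W\|_q\le\eta\ll1$. The norms $x_k$ of $W-\widetilde W$ on these pieces satisfy $x_k\le\|e\|_q+C\sum_{i\le k}(\eta^p+x_i^p)x_i$. Induction and a continuity argument give $x_k\le C_k\|e\|_q$. ∎

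### The exact derivative, and sharpness

Let $f\in H^1$, $\ell(\sigma)=U(\sigma)f$ and $\varphi_f(\sigma)=\|\ell(\sigma)\|_q^q$. We have $\operatorname{Im}\langle F(\ell),\ell\rangle=\operatorname{Im}\langle F(\ell),D_j\ell\rangle=0$ and $-\Delta\ell=i\partial_\sigma\ell$. Hence, for every $\zeta\in\mathbb R^d$,
$$\operatorname{Im}\langle F(\ell),|D-\zeta|^2\ell\rangle=-\varphi_f'(\sigma)/q .\tag{2.1}$$
With one derivative moved onto $F(\ell)$, this holds in $L^1(0,1)$ by (A) and density. It is the analogue of Kawakami's identity.

Since $\|\mathcal N(f)\|_{H^1}\lesssim\|f\|_2^p\|f\|_{H^1}$, the flow preserves $H^1$. It conserves
$$E(u)=\frac12\|\nabla u\|_2^2+\frac\mu q\int_0^1\varphi_u\,d\sigma,$$
because by (2.1) the two terms have derivatives $\mp\frac\mu q(\varphi_u(1)-\varphi_u(0))$.

Let $\mu=-1$, $c>1$ and $u(0)=c\lambda^{-d/2}Q(x/\lambda)$. As $\lambda\to\infty$,
$$\lambda^2E\to\tfrac12(c^2-c^q)\|\nabla Q\|_2^2<0 .$$
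For large $\lambda$, the quantity $\int_0^1\varphi_{u(t)}\,d\sigma$ is therefore bounded away from zero. Scattering in $L^2$ would force it to tend to zero, by (A). This proves the last assertion of Theorem 1.

## 3. Reduction to a compact solution

**Proposition 3.1.** *If (1.3) fails for some $m<m_*$, then there are a solution $u$ with $0<M(u)<m_*$ and locally Lipschitz functions $x(t),\xi(t)$ such that $|\xi'|+|x'-2\xi|\lesssim1$ and*
$$\{e^{-ix\cdot\xi(t)}u(t,x+x(t)):t\in\mathbb R\}\ \text{ has compact closure }\mathcal C\text{ in }L^2 .\tag{3.1}$$

*Proof.* Let $m_c<m_*$ be the supremum of those $m$ for which (1.3) holds. Lemma 2.2 with $\widetilde W=0$ gives $m_c>0$.

**Claim.** If $\limsup M(u_n)\le m_c$ and both $S_{[0,\infty)}(u_n)$ and $S_{(-\infty,0]}(u_n)$ tend to infinity, then a subsequence of $u_n(0)$ converges modulo translations and modulations.

Use the variable $s=t+\sigma$ and write $W(s,\sigma)=w(s-\sigma,\sigma)$. For bounded $\chi$ define
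$$\mathcal D[\chi]G(s,\sigma)=\int_0^1\int_{\mathbb R}\chi(s,\sigma,s',\sigma')U(s-s')G(s',\sigma')\,ds'd\sigma' .$$
Set
$$\chi_{\delta,a}=\mathbf 1_{\{s'-\delta\sigma'<s-\delta\sigma\}}-\mathbf 1_{\{s'-\delta\sigma'<a\}} .$$
Equation (1.2) becomes $W=U(s)u(0)-i\mu\mathcal D[\chi_{1,0}]F(W)$.

The $L^q_x$ norm of the integrand is at most $C|\chi||s-s'|^{-2/q}\|G(s',\sigma')\|_{q'}$. So the operators with $|\chi|\le1$ are uniformly bounded from $L^{q'}$ to $L^q$. By dominated convergence, they converge strongly whenever $\chi$ converges almost everywhere.

Let $T$ be as in (E), acting for each fixed $\sigma$. A change of variables gives
$$\mathcal D[\chi_{1,0}]F(TV)=T\,\mathcal D[\chi_{\lambda^{-2},a}]F(V).\tag{3.2}$$

Apply (E) to $u_n(0)$ and fix a profile $\phi$. After passing to a subsequence, $\delta_n=\lambda_n^{-2}\to\delta\in[0,\infty]$, while $a_n\to a$ and $-a_n/\delta_n\to\sigma_0$ in $[-\infty,\infty]$. Then $\chi_{\delta_n,a_n}$ converges almost everywhere to some $\chi$. We seek $V\in L^q$ solving
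$$V=U(s)\phi-i\mu\mathcal D[\chi]F(V).\tag{3.3}$$

*Large scales: $\delta=0$.* Here $\chi=\mathbf 1_{s'<s}-\mathbf 1_{s'<a}$. For $V$ independent of $\sigma$, (3.3) is the ordinary NLS, and (D) provides $V$. When $a=\pm\infty$, we first solve near $a$ by contraction, which gives a solution of mass $M(\phi)$.

*Small scales: $\delta=\infty$.* Here $\chi=\mathbf 1_{\sigma'>\sigma}-\mathbf 1_{\sigma'>\sigma_0}$, and we may replace $\sigma_0$ by the nearest point of $[0,1]$. Then $V=U(s)b(\sigma)$ solves (3.3) if
$$b'(\sigma)=i\mu\int_{\mathbb R}U(-s)F(U(s)b(\sigma))\,ds,\qquad b(\sigma_0)=\phi .$$
For $d=2$ this is the continuous resonant equation of [FGH]. By (A) it is a locally Lipschitz ODE in $L^2$. It conserves mass, so $b$ exists on $[0,1]$ and $V\in L^q$.

*Intermediate scales: $0<\delta<\infty$.* Now (3.3) is a rescaling of (1.2), with data at a finite or infinite time. It has a solution in $L^q$ if $M(\phi)<m_c$.

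Suppose that (3.3) has a solution $V^j\in L^q$ for every profile. For small profiles, contraction lets us take $\|V^j\|_q\lesssim\|\phi^j\|_2$. Thus $\sum_j\|V^j\|_q^q<\infty$. Put
$$\widetilde W_n^J=\sum_{j\le J}T_n^jV^j+U(s)r_n^J .$$
The orthogonality in (E) extends to functions of $\sigma$ by dominated convergence. It shows that $\limsup_n\|\widetilde W_n^J\|_q$ is bounded independently of $J$, and that
$$\lim_J\limsup_n\Big\|F(\widetilde W_n^J)-\sum_{j\le J}F(T_n^jV^j)\Big\|_{q'}=0 .$$
By (3.2) and strong convergence, $\widetilde W_n^J$ solves the equation for $W_n$ up to an error that tends to zero in the same sense. Lemma 2.2 then bounds $S_{\mathbb R}(u_n)$, a contradiction.

Hence some profile has $0<\delta<\infty$ and mass $m_c$. It is the only nonzero profile, and the remainder tends to zero in $L^2$. If $a=\pm\infty$, the free evolution tends to zero in $L^q$ on $\{\pm t\ge0\}$, and Lemma 2.2 again gives a contradiction. So $a$ is finite, and the claim follows.

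A sequence as in the claim exists, by the definition of $m_c$ and time translation. By Lemma 2.2, its limit generates a solution $u$ of mass $m_c$ with infinite norm on both half-lines. Applying the claim to $u(t_n+\cdot)$ shows that the orbit is precompact modulo translations and modulations.

For $k\in\mathbb Z$ we can therefore choose $x_k,\xi_k$ so that $f_k=e^{-ix\cdot\xi_k}u(k,x+x_k)$ satisfies $|\langle f_k,e^{-|x|^2}\rangle|\ge c>0$. Divergent translations and modulations tend weakly to zero, so $\{f_k\}$ is precompact.

By Galilean invariance and continuity of the flow, the functions $e^{-ix\cdot\xi_k}u(k+t,x+x_k+2t\xi_k)$, for $0\le t\le1$, also form a precompact set. Comparison at $t=1$ gives
$$|\xi_{k+1}-\xi_k|+|x_{k+1}-x_k-2\xi_k|\lesssim1 .$$
Linear interpolation of $x_k$ and $\xi_k$ finishes the proof. ∎

In Sections 4 and 5 we fix this solution, and constants may depend on it. By compactness,
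$$\tau(K):=\sup_t\|\mathbf 1_{|D-\xi(t)|>K}\,u(t)\|_2\to0\qquad(K\to\infty).$$

## 4. A long-time estimate

### 4.1. Norms and statement

Fix a smooth radial $\psi$ with $0\le\psi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. We use both fixed and moving projections:
$$P_K=\psi(D/K),\qquad g_{\le K}=\psi\big((D-\xi(t))/K\big)g,\qquad g_{>K}=g-g_{\le K}.$$

For a compact interval $J$, define a norm $X(J)$ on $\Omega_J$ and a norm $Y$ on $[0,1]\times\mathbb R^d$ by
$$\begin{aligned}d\ge3:&\quad \|g\|_{X(J)}=\|g\|_{L^2_{t,\sigma}L^{2^*}_x},&&Y=L^2_\sigma L_x^{(2^*)'};\\ d\le2:&\quad \|g\|_{X(J)}=\sup_y\big\||w_y|^{p/2}g\big\|_{L^2(\Omega_J)},&&Y=L^{q'}_{\sigma,x}.\end{aligned}$$
Bilinear norms with a supremum over translations are also used for the ordinary NLS; see for example [Wa].

Put $B_K(J)=\|w_{>K}\|_{X(J)}$. The square of the $X$ norm is subadditive in $J$. Strichartz in $\sigma$ gives $\|w\|_{X(J)}\lesssim|J|^{1/2}$ and $\|F(w(t))\|_Y\lesssim1$.

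Call an operator $T=T(t)$ *tame* if $|Tg|\le\nu*|g|$ for a measure $\nu$ that has mass $O(1)$ and is independent of $t$. The projections above are tame, and tame operators are bounded on $X$. For tame $T$, Hölder's inequality and (A) give
$$\|F(w)-F(Tw)\|_{L^2(J;Y)}\lesssim\|w-Tw\|_{X(J)}.\tag{4.1}$$
If $d\le2$, then $p\in\{2,4\}$. For tame $T_j$, the Jensen and Cauchy–Schwarz inequalities give
$$\int_{\Omega_J}|g||g'|\prod_{j=1}^p|T_jw|\lesssim\|g\|_X\|g'\|_X .\tag{4.2}$$

Set $\gamma=\min(p,1)$, $\alpha=1+\gamma/4$ and $\theta=1+\gamma/2$.

**Proposition 4.1.** *For all dyadic $K$ and compact intervals $J$,*
$$B_K(J)+\|F(w)_{>K}\|_{L^2(J;Y)}\lesssim1+K^{-\alpha}|J|^{1/2}.\tag{4.3}$$
*There are also $c,K_0>0$ such that*
$$|\xi(t)-\xi(t')|\le K/100\quad\text{if }K>K_0\text{ and }|t-t'|\le cK^{2\alpha}.\tag{4.4}$$

For $d\ge3$, the function $F$ is not a polynomial, and we need the following lemma.

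**Lemma 4.2.** *Let $d\ge3$ and let $L$ be dyadic. Suppose that $\|w\|_{X(J)}\le bL^\alpha$ and that $B_N(J)\le b(L/N)^\alpha$ for dyadic $N\le L$. Put $g=e^{-ix\cdot\xi(t)}w$. Then*
$$\int_{\Omega_J}(|g|+|g_y|)^{p-\gamma}|g_y-g|^{2+\gamma}\lesssim b^2(1+L|y|)^3,\tag{4.5}$$
*and, for every $K$,*
$$\|F(w_{\le L})_{>K}\|_{L^2Y}\lesssim b(L/K)^\theta,\qquad \|F(w)_{>L}\|_{L^2Y}\lesssim b .\tag{4.6}$$

*Proof.* For $a\ge1$ let $X_a=L^{2a}_{t,\sigma}L_x^r$, where $a/r=1/2^*+(a-1)/2$. Then $\|f\|_{X_a}^a\le\|f\|_X\|f\|_{L^\infty L^2}^{a-1}$.

The dyadic piece of $g$ at frequency $N\le L$ has $X$ norm $O(b(L/N)^\alpha)$. Since $\alpha<\theta$, Bernstein's inequality gives
$$\|g_y-g\|_{X_\theta}\lesssim b^{1/\theta}\Big(1+\sum_{N\le L}N|y|(L/N)^{\alpha/\theta}\Big)\lesssim b^{1/\theta}(1+L|y|).$$
By Hölder's inequality and the mass bound, the left side of (4.5) is $O(\|g_y-g\|_{X_\theta}^{2\theta})$. This proves (4.5).

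Let $f=P_Lg$. Its dyadic pieces have $X$ norm $O(b(L/N)^\theta)$. Sum them with the factors $\min(1,N|y|)^2$ and $\min(1,N|y|)$, respectively. Since $\theta<1+\gamma\le2$, we obtain
$$\|f_y+f_{-y}-2f\|_X+\|f_y-f\|_{X_{1+\gamma}}^{1+\gamma}\lesssim b(L|y|)^\theta .$$
The real derivative of $F$ satisfies
$$|F'(z)-F'(z')|\lesssim(|z|+|z'|)^{p-\gamma}|z-z'|^\gamma.\tag{4.7}$$
Consequently
$$|F(f_y)+F(f_{-y})-2F(f)|\lesssim|f|^p|f_y+f_{-y}-2f|+\sum_\pm(|f|+|f_{\pm y}|)^{p-\gamma}|f_{\pm y}-f|^{1+\gamma}.$$
By Hölder's inequality, the $L^2Y$ norm of this is $O(b(L|y|)^\theta)$. Integration against the even kernel of $P_K$ proves the first bound in (4.6). The second follows from the first and (4.1). ∎

### 4.2. The induction and the frequency centre

We choose, in this order, a large dyadic $A$, a small $\eta$, a large $K_0$ and a small $c$. Implicit constants are independent of these choices. We prove by induction on dyadic $K$ that
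$$B_K(J)\le\eta\quad\text{whenever }|J|\le cK^{2\alpha}.\tag{4.8}$$
For $K\le K_0$ this holds by the choice of $c$.

Let $K>K_0$ and $|J|\le cK^{2\alpha}$. Subdividing $J$ and using the induction hypothesis, we get
$$B_N(J)\lesssim\eta(K/N)^\alpha\quad(N<K),\qquad \|w\|_{X(J)}\lesssim\eta K^\alpha .\tag{4.9}$$
Put $L=K/A$ and $\beta=\eta A^\alpha$. Our choices make $L$ large and $\beta$ small. Let $t_0=\min J$. By Galilean invariance we may assume $\xi(t_0)=0$.

We first show that
$$|\xi(t)|\le L/100\qquad(t\in J).\tag{4.10}$$
By continuity, it suffices to improve this bound on any interval $[t_0,t_1]\subset J$ on which it holds.

Fix $j$. Put $\mathsf m(\xi)=\xi_j\psi(\xi/L)$ and $\Pi(t)=\langle\mathsf m(D)u,u\rangle$. Since $|\mathsf m(\xi)-\xi_j(t)|\lesssim\min(|\xi-\xi(t)|,L)$, compactness gives
$$\Pi(t)=M(u)\xi_j(t)+o(L)$$
uniformly as $L\to\infty$. Also
$$\Pi'(t)=2\mu\int_0^1\operatorname{Im}\langle F(w),\mathsf m(D)w\rangle\,d\sigma .$$
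It therefore suffices to prove
$$\int_{t_0}^{t_1}|\Pi'|\,dt\lesssim L\beta^2.\tag{4.11}$$

*The case $d\le2$.* The functional $g\mapsto\operatorname{Im}\langle F(g),\mathsf m(D)g\rangle$ is a polynomial of degree $q\le6$. It vanishes when $\hat g$ is supported in $|\xi|\le L$.

Expand it with $w=w_1+w_2$, where $w_1=w_{\le L/64}$ has Fourier support in $|\xi|\le L/24$. The terms of degree zero and one in $w_2$ involve only frequencies below $L/4$, so they vanish. The remaining terms contain at least two factors of $w_2$. Since $\mathsf m(D)/L$ is tame, (4.2) and (4.9) give (4.11).

*The case $d\ge3$.* Write
$$\mathsf m(\xi)=\xi_j(t)+\mathsf m(\xi-\xi(t))+\mathsf r_t(\xi).$$
The constant contributes nothing. The symbol $\mathsf r_t$ vanishes on $|\xi-\xi(t)|\le L/2$, and $\mathsf r_t(D)/L$ is tame. By (4.6), its contribution is at most
$$CL\,\|F(w)_{>L/4}\|_{L^2Y}B_{L/4}\lesssim L\beta^2 .$$

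The kernel of $\mathsf m(D)$ is $iL^{d+1}\kappa(Ly)$, with $\kappa$ real, odd and Schwartz. With $g=e^{-ix\cdot\xi(t)}w$, oddness and translation invariance give
$$\big|\operatorname{Im}\langle F(g),\mathsf m(D)g\rangle\big|=\frac12\Big|\int L^{d+1}\kappa(Ly)\operatorname{Re}\langle F(g)+F(g_y),g_y-g\rangle\,dy\Big| .$$
By the trapezoid rule and (4.7),
$$\tfrac12\operatorname{Re}\big[(F(z)+F(z'))\overline{(z'-z)}\big]=\frac{|z'|^q-|z|^q}q+O\big((|z|+|z'|)^{p-\gamma}|z'-z|^{2+\gamma}\big).$$
For $z=g$ and $z'=g_y$, the main term integrates to zero in $x$. Now (4.5) gives (4.11).

This proves (4.10) in all dimensions.

Put $P^{\rm hi}=1-P_{K/4}$. By (4.10), $B_K(J)\lesssim\|P^{\rm hi}w\|_X$. We estimate this using
$$P^{\rm hi}w=U(t+\sigma-t_0)P^{\rm hi}u(t_0)-i\mu\mathcal DP^{\rm hi}F(w),\qquad\|P^{\rm hi}u(t_0)\|_2\le\tau(K/4).\tag{4.12}$$

### 4.3. Closing the induction for $d\ge3$

Write $F(w)=F(w_{\le L})+G$. By (4.6), applied at frequency $K/16$,
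$$\|P^{\rm hi}F(w_{\le L})\|_{L^2Y}\lesssim\beta A^{-\theta}.$$

Next, $|G|\lesssim(|w|+|w_{\le L}|)^p|w_{>L}|$. After translation by $x(t)+2\sigma\xi(t)$, the coefficients $(|w|+|w_{\le L}|)^p$ lie in a fixed compact subset of $L^{d/2}$. Hence there are $R=R(A)$ and a splitting $G=G_1+G_2$ such that
$$\|G_1\|_{L^2Y}\lesssim A^{-\theta}\beta,\qquad\|G_2\|_{L^2(\Omega_J)}\le C_R\beta,$$
and $G_2$ is supported in the tube $\mathcal E=\{|x-x(t)-2\sigma\xi(t)|\le R\}$.

We claim that
$$\|\mathbf 1_{\mathcal E}U(t+\sigma)P^{\rm hi}f\|_{L^2(\Omega_J)}\le C_RK^{-1/2}\|f\|_2 .\tag{4.13}$$
Fix $\sigma$. By (4.10), the tube moves with speed at most $K/100$. Apply $TT^*$ to each piece $P_N-P_{N/2}$ with $N\ge K/2$. For $|t-t'|\le100R/N$, use unitarity. For larger $|t-t'|$, the phase is nonstationary between the two sections of the tube, and the kernel is $O(N^d(N^2|t-t'|)^{-d-2})$. Schur's test bounds $TT^*$ by $C_R/N$. Summing in $N$ proves (4.13).

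Interpolation with the trivial $L^\infty_tL^2_{\sigma,x}$ bound gives the constant $C_RK^{-9/20}$ in $L_t^{20/9}L^2_{\sigma,x}$. Duality, Lemma 2.1 and (B) then yield
$$\|\mathcal DP^{\rm hi}G_2\|_X\le C_RK^{-9/20}\|G_2\|_{L_t^{20/11}L^2_{\sigma,x}}\le C_RK^{-9/20}|J|^{1/20}\beta .$$
Since $|J|\le K^{5/2}$, (4.12) and Lemma 2.1 give
$$B_K(J)\lesssim\tau(K/4)+\eta A^{\alpha-\theta}+C_RK^{-1/4}\beta .$$
As $\alpha<\theta$, our choice of parameters gives (4.8).

### 4.4. Closing the induction for $d\le2$

The endpoint estimate is unavailable here. We replace it by a commutator argument whose weight is built from the solution, in the spirit of the interaction Morawetz estimates of [CKSTT, PV].

Put $v=P_Lu$ and $\ell=P_Lw$. By (4.9), (4.10) and (4.2),
$$\|w-\ell\|_X\lesssim\beta,\qquad\|w-\ell\|_{L^q(\Omega_J)}^q\lesssim\beta^2.\tag{4.14}$$

**Lemma 4.3.** *Uniformly in $y,y'$, with space-time norms on $\Omega_J$,*
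$$\big\||\ell_y|^{p/2}U(t+\sigma)P^{\rm hi}f\big\|_2\lesssim A^{-1/2}\|f\|_2,\qquad\big\||\ell_y|^{p/2}\mathcal DP^{\rm hi}(|\ell_{y'}|^{p/2}G)\big\|_2\lesssim A^{-1}\|G\|_2 .$$

*Proof.* Decompose $P^{\rm hi}$ into dyadic pieces $N\ge K/2$, and decompose each piece smoothly into $2d$ sectors. By symmetry, consider a piece $\Pi_N$ supported in $\{|\xi|\le2N,\ \xi_1\ge N/4\}$. It suffices to obtain the summable constants $(L/N)^{1/2}$ and $L/N$.

Choose an even function $k(s)\simeq\langle s\rangle^{-2}$ with $\operatorname{supp}\hat k\subset[-1,1]$ and $|k'|+|k''|\lesssim k$. For example, convolve $\langle s\rangle^{-2}$ with a nonnegative band-limited Schwartz function. Let $\Gamma(s)=\int_{-\infty}^sk^2$. For $a\in\mathbb R$ put
$$k_a(x)=k\Big(\frac{a-x_1}N\Big),\quad\Gamma_a(x)=\Gamma\Big(\frac{a-x_1}N\Big),\quad\rho(t,a)=\|k_av(t)\|_2^2,\quad\omega(t,a)=\int\Gamma_a|v(t)|^2 .$$
Then $0\le\omega\lesssim1$ and $\partial_a\omega=\rho/N$.

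Under translation by $b$, the weights $k_a^2$ and $\rho$ change by at most a factor $C\langle b/N\rangle^4$. Our smooth projections are therefore bounded on the corresponding weighted spaces. Likewise $\|k_a\nabla f\|_2\lesssim L\|k_af\|_2$ if $\hat f$ is supported in $|\xi|\le2L$.

**Step 1: a fixed-time estimate.** For each $t$,
$$\int_0^1\!\!\int|\ell|^p|U(\sigma)\Pi_Nf|^2\,dx\,d\sigma\lesssim\frac LN\int\rho(t,x_1)|f(x)|^2dx .\tag{4.15}$$

Bernstein's inequality gives $|\ell|^4\lesssim L|\ell|^2$ if $d=1$, and $|\ell(x)|^2\lesssim L\int|\ell(x_1,x_2')|^2dx_2'$ if $d=2$. So the left side of (4.15) is at most
$$CL\int_0^1\big\|\Phi(\sigma)|_{x_1=x_1'}\big\|_2^2\,d\sigma,$$
where $\Phi$ is the free evolution of $\Pi_Nf(x)\,v(t,x')$ on $\mathbb R^{2d}$.

In the variable $z=x_1-x_1'$, the frequency of $\Phi$ lies in $[N/16,2N]$. The evolution in the orthogonal variables is unitary on the hyperplane $z=0$. For fixed $\chi\in C_c^\infty(0,\infty)$ we have
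$$\int_0^1\big|[e^{2i\sigma\partial_z^2}\chi(D_z/N)\phi](0)\big|^2d\sigma\lesssim N^{-1}\int k(z/N)^2|\phi(z)|^2dz .$$
For the part of $\phi$ in $|z|\le CN$, this follows from Plancherel's theorem in $\sigma$. On $|z|>CN$ the kernel is $O(N(N|z|)^{-10})$, by nonstationary phase.

This proves (4.15) with $\Pi_Nf$ on the right. Weighted boundedness removes $\Pi_N$.

**Step 2: the weight moves slowly.** There is a function $b(t)$, independent of $a$, such that
$$|\partial_t\omega(t,a)|\lesssim\frac LN\rho(t,a)+b(t),\qquad\int_Jb\,dt\lesssim\beta^2.\tag{4.16}$$

The linear flow contributes $2\operatorname{Im}\int\bar v\,\nabla v\cdot\nabla\Gamma_a=O(L\rho/N)$. The nonlinear contribution is $2\mu\operatorname{Im}\langle Z(0),\Gamma_av\rangle$, where
$$Z(\sigma)=\int_\sigma^1U(\sigma-\sigma')P_LF(w(\sigma'))\,d\sigma' .$$
Differentiate $\langle Z(\sigma),\Gamma_a\ell(\sigma)\rangle$ in $\sigma$ and integrate by parts in $x$. This gives
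$$\langle Z(0),\Gamma_av\rangle=\int_0^1\langle F(w),P_L\Gamma_aP_Lw\rangle\,d\sigma+O\Big(\frac LN\sup_\sigma\|k_aZ\|_2\|k_a\ell\|_2\Big).\tag{4.17}$$

For $f=\ell$ or $f=Z$ we have $\|[\Delta,k_a]f\|_2\lesssim(L/N)\|k_af\|_2$. Apply Strichartz in $\sigma$ to $k_af$ and absorb this commutator. We obtain $\|k_a\ell\|_{L^\infty_\sigma L^2_x\cap L^q_{\sigma,x}}\lesssim\rho^{1/2}$ and
$$\|k_aZ\|_{L_\sigma^\infty L_x^2}\lesssim\|k_aF(w)\|_Y\lesssim\rho^{1/2}+\|F(w)-F(\ell)\|_Y .$$
By (4.1) and (4.14), the error in (4.17) obeys (4.16).

For the main term, let $\mathcal R=P_L\Gamma_aP_L-\Gamma_a$. This operator is self-adjoint. It annihilates functions with Fourier support in $|\xi|\le L/2$, because $\Gamma_a$ has Fourier support in $|\xi|\le2/N$. With $w_1,w_2$ as in Section 4.2,
$$\operatorname{Im}\langle F(w),P_L\Gamma_aP_Lw\rangle=\operatorname{Im}\langle F(w),\mathcal Rw\rangle=\operatorname{Im}\langle F(w)-F(w_1),\mathcal Rw_2\rangle .$$
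The operator $\mathcal R$ is tame, with a measure independent of $a$. So (4.2) proves (4.16).

**Step 3: the commutator.** Let $g$ solve
$$i\partial_tg+\Delta g=H:=\Pi_N\int_0^1U(-\sigma)\big(|\ell_{y'}|^{p/2}G\big)\,d\sigma,\qquad g(t_0)=\Pi_Nf .$$
Put $\tilde\rho=\rho(t,x_1-y_1)+\rho(t,x_1-y_1')$, and define $\tilde\omega$ likewise. Set
$$I=\int_J\!\int\tilde\rho\,|g|^2,\qquad I_*=\int_J\!\int\tilde\rho^{-1}|H|^2 .$$
The dual of (4.15) gives $I_*\lesssim(L/N)\|G\|_2^2$. The mass identity gives $\sup_J\|g\|_2^2\lesssim\|f\|_2^2+(II_*)^{1/2}$. Moreover,
$$\frac d{dt}\int\tilde\omega|g|^2=\frac2N\int\tilde\rho\operatorname{Im}(\bar g\,\partial_1g)+\int\partial_t\tilde\omega\,|g|^2+2\operatorname{Im}\int\tilde\omega H\bar g .$$

The weight $\tilde\rho$ is a positive superposition of the functions $k_a^2$. Each $k_ag$ has Fourier support in $\xi_1\ge N/8$, so
$$\int k_a^2\operatorname{Im}(\bar g\,\partial_1g)=\langle D_1(k_ag),k_ag\rangle\ge\frac N8\|k_ag\|_2^2 .$$
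Integrating in time and using (4.16), we get
$$I\lesssim\|f\|_2^2+(II_*)^{1/2}+(L/N)I .$$
Since $I<\infty$ and $L/N\le2/A$, it follows that $I\lesssim\|f\|_2^2+(L/N)\|G\|_2^2$. Step 1, applied to the frequency-localized function $g(t)$, completes the proof. ∎

Now $|w|^{p/2}\lesssim|\ell|^{p/2}+|w-\ell|^{p/2}$. By (4.14), multiplication by $|w-\ell|^{p/2}$ maps $L^q\to L^2$ and $L^2\to L^{q'}$ with norm $O(\beta^{p/q})$. It follows that $\|U(t+\sigma)P^{\rm hi}f\|_X\lesssim\|f\|_2$ and
$$\big\||w_y|^{p/2}\mathcal DP^{\rm hi}(|w_{y'}|^{p/2}G)\big\|_2\lesssim(A^{-1}+\beta^{2p/q})\|G\|_2 .\tag{4.18}$$
Indeed, Lemma 4.3 handles the term with two weights $\ell$, and Lemma 2.1 handles the term with two weights $w-\ell$. The mixed terms follow from the homogeneous estimates, duality and (B), because $q'<2<q$.

Since $F$ is a polynomial of degree at most five, $P^{\rm hi}F(w_{\le K/64})=0$. Also
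$$|F(w)-F(w_{\le K/64})|\lesssim|w_{>K/64}|\int|w_y|^p\,d\nu(y)$$
for a measure $\nu$ of bounded mass. This difference can therefore be written as $\int|w_y|^{p/2}G^y\,d\nu(y)$, with $\|G^y\|_2\lesssim B_{K/64}(J)\lesssim\eta$. From (4.12) and (4.18),
$$B_K(J)\lesssim\tau(K/4)+(A^{-1}+\beta^{2p/q})\eta .$$
This proves (4.8).

**End of the proof of Proposition 4.1.** Estimate (4.4) follows from (4.10). If $|J|\le cK^{2\alpha}$, then $\|F(w)_{>K}\|_{L^2(J;Y)}\lesssim1$. For $d\ge3$ this is (4.6). For $d\le2$ it follows from (4.1) and $F(w_{\le K/64})_{>K}=0$, the case of bounded $K$ being trivial. Subdividing a general interval gives (4.3). ∎

## 5. The compact solution does not exist

Normalize $\xi(0)=0$. For large dyadic $K$ put
$$T=cK^{2\alpha},\qquad R=K^{(\alpha-1)/2},\qquad\ell=P_Kw .$$
In this section $o(1)$ refers to $K\to\infty$, uniformly for $t\in[0,T]$ and $\sigma\in[0,1]$.

Fix $1<\alpha'<\alpha$ and define
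$$e(t)=\|P_KF(w)-F(\ell)\|_Y,\qquad n(t)=\|\langle D-\xi(t)\rangle^{\alpha'}P_KF(w)\|_Y .$$
Proposition 4.1, (4.1) and dyadic summation give
$$\|e\|_{L^2(0,T)}\lesssim1,\qquad\|n\|_{L^2(0,T)}\lesssim\sum_{N\lesssim K}N^{\alpha'}(1+N^{-\alpha}T^{1/2})\lesssim T^{1/2}.\tag{5.1}$$

### 5.1. A centred virial functional

Let $b(s)=R\tanh(s/R)$ and $h=b'$. Then $0<h\le1$ and $|h^{(k)}|\lesssim R^{-k}h$.

For $f\in H^2\setminus\{0\}$, let $c_j(f)$ be the unique solution of $\int b(x_j-c_j)|f|^2=0$. It depends smoothly on $f$, by the implicit function theorem. Write
$$b_j=b(x_j-c_j),\quad h_j=h(x_j-c_j),\quad m_j=\int h_j|f|^2,\quad\zeta_j=\frac1{m_j}\operatorname{Im}\int h_j\bar f\,\partial_jf .$$
With $\partial_j^\zeta=\partial_j-i\zeta_j$, define
$$\mathcal M(f)=\sum_j\operatorname{Im}\int b_j\bar f\,\partial_jf,\qquad\mathcal K(f)=\sum_j\int h_j|\partial_j^\zeta f|^2 .$$
Both functionals are invariant under translations, modulations and phase rotations. Differentiation gives
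$$dc_j(f)[Z]=\frac2{m_j}\operatorname{Re}\int b_j\bar fZ,\qquad d\mathcal M(f)[Z]=\sum_j\operatorname{Im}\int\bar Z\,(2b_j\partial_j^\zeta f+h_jf).\tag{5.2}$$
In particular $dc_j(f)[i\Delta f]=2\zeta_j$. Integration by parts yields
$$\mathcal B(f):=d\mathcal M(f)[i\Delta f]=2\mathcal K(f)-\frac12\sum_j\int h_j''|f|^2,\tag{5.3}$$
$$d\mathcal M(f)[-i\mu F(f)]=\frac{\mu p}q\sum_j\int h_j|f|^q .\tag{5.4}$$

From now on these quantities are evaluated at $f=\ell(t,\sigma)$. By (4.4), $\|\ell-w\|_2=o(1)$. Compactness (3.1) then gives
$$c_j-x_j(t)-2\sigma\xi_j(t)=o(R),\qquad\|b_j\ell\|_2=o(R),\qquad\|h_j^{1/2}\ell-w\|_2=o(1).\tag{5.5}$$
For the first statement, note that, uniformly in $a$,
$$\int\tanh\Big(\frac{x_j-a}R\Big)|\ell|^2dx=M(u)\tanh\Big(\frac{x_j(t)+2\sigma\xi_j(t)-a}R\Big)+o(1).$$
The other two follow from the first and tightness. In particular, $m_j\simeq1$ and $|\zeta_j|\lesssim K$.

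Put $g_j=h_j^{1/2}\ell$. Then $\int(\xi_j-\zeta_j)|\hat g_j(\xi)|^2d\xi=0$ and $\|\partial_j^\zeta g_j\|_2\lesssim(1+\mathcal K)^{1/2}$. By Cauchy–Schwarz on the region $|\xi-\xi(t)|>\Lambda$, for every $\Lambda$,
$$\Big|\int_{|\xi-\xi(t)|\le\Lambda}(\xi_j-\zeta_j)|\hat g_j|^2d\xi\Big|\lesssim(\tau(\Lambda)+o(1))(1+\mathcal K)^{1/2}.\tag{5.6}$$
Thus, for every $\delta>0$ and all sufficiently large $K$,
$$|\zeta-\xi(t)|\le C_\delta+\delta\,\mathcal K^{1/2}.\tag{5.7}$$

### 5.2. The time derivative

Set $\mathcal G(t)=\int_0^1\mathcal M(\ell(t,\sigma))\,d\sigma$, so that $|\mathcal G|\lesssim RK$. With $H=-i\mu P_KF(w)$,
$$\partial_t\ell(t,\sigma)=i\Delta\ell+\int_0^1U(\sigma-\sigma')H(\sigma')\,d\sigma' .$$
All functions here are smooth in $x$. By the definition of $\mathcal B$,
$$\mathcal M(U(\sigma-\sigma')f)=\mathcal M(f)+\int_{\sigma'}^\sigma\mathcal B(U(s-\sigma')f)\,ds .$$
Differentiate this identity at $f=\ell(\sigma')$ in the direction $H(\sigma')$, and integrate in $\sigma$ and $\sigma'$. The result is
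$$\mathcal G'(t)=\int_0^1\big\{\mathcal B(\ell)+d\mathcal B(\ell)[Z]+d\mathcal M(\ell)[H]\big\}\,d\sigma,$$
where now
$$Z(\sigma)=\int_0^1(\mathbf 1_{\sigma'<\sigma}-\sigma)\,U(\sigma-\sigma')H(\sigma')\,d\sigma' .\tag{5.8}$$
Strichartz estimates and interpolation give, uniformly in $\sigma$,
$$\|Z\|_2\lesssim1,\qquad\|\langle D-\xi(t)\rangle^{\alpha'}Z\|_2\lesssim n(t),\qquad\|(D-\xi(t))Z\|_2\lesssim n(t)^{1/\alpha'}.\tag{5.9}$$

Let $\mathcal V(t)$ be the expression for $\mathcal G'(t)$ with its last term replaced by $d\mathcal M(\ell)[-i\mu F(\ell)]$. By (5.2) and (A), $|\mathcal G'-\mathcal V|\lesssim RK\,e(t)$. Therefore (5.1) gives
$$\Big|\frac1T\int_0^T\mathcal V\,dt\Big|\lesssim\frac{RK}T+\frac{RK}{T^{1/2}}\longrightarrow0 .\tag{5.10}$$

When we differentiate $\mathcal K$, the variation of $\zeta_j$ contributes nothing, because $\zeta_j$ minimizes the corresponding integral. The variation of $c_j$ contributes $o(1)\mathcal K$, because $dc_j[Z]=o(R)$ by (5.5) and $|h'|\lesssim h/R$. Hence
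$$\mathcal V=\int_0^1\Big\{2\mathcal K+4\sum_j\operatorname{Re}\int h_j\,\partial_j^\zeta\ell\,\overline{\partial_j^\zeta Z}+\frac{\mu p}q\sum_j\int h_j|\ell|^q+o(1)(1+\mathcal K)\Big\}d\sigma .\tag{5.11}$$
By (5.7), (5.9) and Young's inequality, for large $K$,
$$\mathcal V(t)\ge\int_0^1\mathcal K\,d\sigma-C\big(1+n(t)^{2/\alpha'}\big).\tag{5.12}$$

### 5.3. Positivity

**Lemma 5.1.** *There is $c_0>0$ such that, for every $n_0<\infty$,*
$$\liminf_{K\to\infty}\ \inf\{\mathcal V(t):t\in[0,T],\ n(t)\le n_0\}\ge c_0 .$$

*Proof.* Take $K_\nu\to\infty$ and times $t_\nu$ such that $n(t_\nu)\le n_0$ and $\mathcal V(t_\nu)$ is bounded above. By (5.12), $\int_0^1\mathcal K\,d\sigma$ is bounded along this sequence.

Apply the symmetries to move $x(t_\nu)$ and $\xi(t_\nu)$ to zero. By (4.4), the transformed projections still converge strongly to the identity. After passing to a subsequence, the transformed $u(t_\nu)$ converge in $L^2$ to some $f\in\mathcal C$. Put $\ell_\infty=U(\sigma)f$. Then:

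- $\ell\to\ell_\infty$ in $L^\infty_\sigma L^2_x\cap L^q_{\sigma,x}$;
- $h_j\to1$ locally uniformly, by (5.5);
- $Z\to Z_\infty$ in $L^\infty_\sigma L^2_x$, where $Z_\infty$ is given by (5.8) with $H=-i\mu F(\ell_\infty)$.

By (5.9), $Z$ is bounded in $L^\infty_\sigma H^{\alpha'}_x$. So $Z\to Z_\infty$ also in $L^\infty_\sigma H^1_x$.

By (5.7), $\zeta$ is bounded in $L^2(0,1)$. Thus $h_j^{1/2}\partial_j\ell$ is bounded in $L^2_{\sigma,x}$. It converges in distributions to $\partial_j\ell_\infty$, so $f\in H^1$.

In (5.6), take the $L^2_\sigma$ norm, let $\nu\to\infty$, and then let $\Lambda\to\infty$. This shows that $\zeta$ converges strongly in $L^2(0,1)$ to the constant vector
$$\zeta_\infty=M(f)^{-1}\int\xi|\hat f|^2d\xi .$$

Write $\widetilde\nabla=\nabla-i\zeta_\infty$. In $L^2_{\sigma,x}$, the functions $h_j^{1/2}\partial_j^\zeta\ell$ converge weakly to $\widetilde\nabla_j\ell_\infty$, and $h_j^{1/2}\partial_j^\zeta Z$ converge strongly to $\widetilde\nabla_jZ_\infty$. Since $pd=4$, (5.11) gives
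$$\liminf\mathcal V(t_\nu)\ge2\|\widetilde\nabla f\|_2^2+4\operatorname{Re}\int_0^1\langle\widetilde\nabla Z_\infty,\widetilde\nabla\ell_\infty\rangle\,d\sigma+\frac{4\mu}q\int_0^1\varphi_f\,d\sigma .$$

We have $\int_0^1(\mathbf 1_{\sigma'<\sigma}-\sigma)\,d\sigma=\frac12-\sigma'$. By (2.1), the middle term therefore equals
$$\frac{4\mu}q\int_0^1\Big(\sigma'-\frac12\Big)\varphi_f'(\sigma')\,d\sigma'=\frac{4\mu}q\Big(\frac{\varphi_f(0)+\varphi_f(1)}2-\int_0^1\varphi_f\,d\sigma\Big).$$
The two integrals of $\varphi_f$ cancel, and we obtain
$$\liminf\mathcal V(t_\nu)\ge2\|\widetilde\nabla f\|_2^2+\frac{2\mu}q\big(\|f\|_q^q+\|U(1)f\|_q^q\big).$$

If $\mu=1$, the right side is at least $2\|\widetilde\nabla f\|_2^2$. If $\mu=-1$, apply (C) to $e^{-ix\cdot\zeta_\infty}f$ and to $e^{-ix\cdot\zeta_\infty}U(1)f$. The right side is then at least
$$2\big(1-(M(u)/M(Q))^{2/d}\big)\|\widetilde\nabla f\|_2^2 .$$

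Finally, the functions $|\hat f|^2$ with $f\in\mathcal C$ are uniformly integrable and have the same positive integral. Hence $\|(\nabla-i\zeta)f\|_2$ is bounded below by a positive constant, uniformly in $f\in\mathcal C$ and $\zeta\in\mathbb R^d$. ∎

**Proof of Theorem 1.** For $n_0\ge1$, (5.1) gives
$$\frac1T\int_{\{t\in[0,T]:\,n(t)>n_0\}}\big(1+n^{2/\alpha'}\big)\,dt\lesssim n_0^{2/\alpha'-2}.$$
Use (5.12) on this set and Lemma 5.1 on its complement. We obtain
$$\liminf_{K\to\infty}\frac1T\int_0^T\mathcal V\,dt\ge c_0-Cn_0^{2/\alpha'-2}.$$
Since $\alpha'>1$, the right side is positive for large $n_0$. This contradicts (5.10). So the solution in Proposition 3.1 does not exist, and (1.3) holds. Scattering and sharpness were deduced in Section 2. ∎

## 6. Proof of Theorem 2

Constants now depend on $m$. Write $\Theta=\Theta_\varepsilon$, assume $\varepsilon\le\frac12$, and consider $t\ge0$. Negative times are treated in the same way.

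**Uniform Strichartz estimates.** The map $\Theta$ sends $I_k=[k\varepsilon,(k+1)\varepsilon]$ affinely onto an interval $\Sigma_k$, with $dt=\varepsilon_k\,ds$. Explicitly,
$$\Sigma_k=[k\varepsilon,k\varepsilon+1+\varepsilon],\ \ \varepsilon_k=\frac\varepsilon{1+\varepsilon}\quad(k\text{ even}),\qquad\Sigma_k=[k\varepsilon+\varepsilon,k\varepsilon+1],\ \ \varepsilon_k=\frac\varepsilon{1-\varepsilon}\quad(k\text{ odd}).$$
The push-forward of $dt$ under $\Theta$ has density $\sum_k\varepsilon_k\mathbf 1_{\Sigma_k}\lesssim1$. By (A) and Hölder's inequality, $\|U(\Theta(t))f\|_{L^q_{t,x}}\lesssim\|f\|_2$. For the same reason,
$$\mathcal D_\varepsilon G(t)=\int_0^tU(\Theta(t)-\Theta(t'))G(t')\,dt'$$
maps $L^{q'}_{t,x}$ to $L^q_{t,x}\cap L^\infty_tL^2_x$, uniformly in $\varepsilon$.

On a single $I_k$, the free evolution has $L^q$ norm $O(\varepsilon^{1/q})$. For small $\varepsilon$, contraction and mass conservation therefore give a unique global solution $u_\varepsilon\in C_tL^2_x\cap L^q_{t,\rm loc}L^q_x$.

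**An approximate solution.** Let $a(t)=U(-t)u(t)$ and $a_k=a(k\varepsilon)$. Then
$$a'(t)=-i\mu\int_t^{t+1}U(-s)F(U(s)a(t))\,ds .\tag{6.1}$$
By the dispersive estimate, $\sup_t\|U(s)a(t)\|_q\lesssim H(s)$, where
$$H(s)=\|U(s)u_0\|_q+\int_{\mathbb R}\int_0^1|s-t-\sigma|^{-2/q}\|F(w(t,\sigma))\|_{q'}\,d\sigma\,dt .$$
Theorem 1 gives $\|H\|_{L^q(\mathbb R)}\lesssim1$. Put $y_k=\|H\|_{L^q([k\varepsilon,k\varepsilon+2])}$. Then
$$y_k\lesssim1,\qquad\sum_k\varepsilon y_k^q\lesssim1,\qquad\|a(t)-a_k\|_2\lesssim\varepsilon y_k^{p+1}\quad(t\in I_k).\tag{6.2}$$

Define $\tilde u(t)=U(\Theta(t))a_k$ on $I_k$, so that $\|\tilde u\|_{L^q_{t,x}}\lesssim1$. By (6.1),
$$a_{k+1}-a_k+i\mu\int_{I_k}U(-\Theta(t))F(\tilde u)\,dt=-i\mu\int U(-s)(G_k^1+G_k^2)(s)\,ds,$$
where
$$G_k^1(s)=\int_{I_k}\mathbf 1_{[t,t+1]}(s)\big[F(U(s)a(t))-F(U(s)a_k)\big]dt,$$
$$G_k^2(s)=\Big(\int_{I_k}\mathbf 1_{[t,t+1]}(s)\,dt-\varepsilon_k\mathbf 1_{\Sigma_k}(s)\Big)F(U(s)a_k).$$

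By (6.2) and (A), $\|G_k^1\|_{L^{q'}_{s,x}}\lesssim\varepsilon^2y_k^{p+1}$. The supports of these functions overlap $O(\varepsilon^{-1})$ times, so
$$\Big\|\sum_k\|G_k^1(s)\|_{q'}\Big\|_{L^{q'}_s}^{q'}\lesssim\varepsilon^{1-q'}\sum_k\varepsilon^{2q'}y_k^q\lesssim\varepsilon^{q'}.$$

The scalar coefficient in $G_k^2$ is
$$O\big(\varepsilon^2\mathbf 1_{[k\varepsilon,k\varepsilon+2]}+\varepsilon\mathbf 1_{I_k\cup(I_k+1)}\big).$$
Thus $\sum_k\|G_k^2(s)\|_{q'}\lesssim\varepsilon H(s)^{p+1}$. It follows that $g(s)=\sum_k\|(G_k^1+G_k^2)(s)\|_{q'}$ satisfies $\|g\|_{L^{q'}}\lesssim\varepsilon$.

**The error.** For $t\in I_k$, the error $\tilde u-U(\Theta)u_0+i\mu\mathcal D_\varepsilon F(\tilde u)$ equals
$$-i\mu\int U(\Theta(t)-s)\sum_{0\le j<k}(G_j^1+G_j^2)(s)\,ds+i\mu\int_{k\varepsilon}^tU(\Theta(t)-\Theta(t'))F(\tilde u(t'))\,dt' .$$
The first term has $L^2_x$ norm $O(\varepsilon)$. Its $L^q_x$ norm is at most $C(|\cdot|^{-2/q}*g)(\Theta(t))$, which is $O(\varepsilon)$ in $L^q_t$.

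After the substitution $s=\Theta(t')$, the second term has $L^2_x$ norm $O(\varepsilon)$ and $L^q(I_k\times\mathbb R^d)$ norm $O(\varepsilon^{1+1/q}y_k^{p+1})$. By (6.2), the whole error is $O(\varepsilon)$ in $L^q_{t,x}\cap L^\infty_tL^2_x$.

Lemma 2.2 now gives $\|u_\varepsilon-\tilde u\|_{L^q_{t,x}}\lesssim\varepsilon$. The bound for $\mathcal D_\varepsilon$ gives the same estimate in $L^\infty_tL^2_x$. By (6.2),
$$\|\tilde u(t)-U(\Theta(t)-t)u(t)\|_2\lesssim\varepsilon,$$
which proves the averaging estimate. Finally, $u_\varepsilon\in L^q_{t,x}$, so the dual Strichartz estimate shows that $U(-\Theta(t))u_\varepsilon(t)$ converges. ∎

## References

[BV] P. Bégout, A. Vargas, Mass concentration phenomena for the $L^2$-critical nonlinear Schrödinger equation, *Trans. Amer. Math. Soc.* 359 (2007).

[CaK] R. Carles, S. Keraani, On the role of quadratic oscillations in nonlinear Schrödinger equations II, *Trans. Amer. Math. Soc.* 359 (2007).

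[ChK] M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001).

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$, *Comm. Pure Appl. Math.* 57 (2004).

[CL] M.-R. Choi, Y.-R. Lee, Averaging of dispersion managed nonlinear Schrödinger equations, *Nonlinearity* 35 (2022).

[CLL] M.-R. Choi, K. Lee, Y.-R. Lee, Scattering for the dispersion managed nonlinear Schrödinger equation, arXiv:2401.16717.

[CMV] L. Campos, J. Murphy, T. Van Hoose, Averaging for the dispersion-managed NLS, arXiv:2205.11009.

[D] B. Dodson, papers on global well-posedness and scattering for the mass-critical NLS: *J. Amer. Math. Soc.* 25 (2012) ($d\ge3$); *Amer. J. Math.* 138 (2016) ($d=1$); *Duke Math. J.* 165 (2016) ($d=2$); *Adv. Math.* 285 (2015) (focusing).

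[FGH] E. Faou, P. Germain, Z. Hani, The weakly nonlinear large-box limit of the 2D cubic nonlinear Schrödinger equation, *J. Amer. Math. Soc.* 29 (2016).

[GT] I. Gabitov, S. Turitsyn, Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation, *Opt. Lett.* 21 (1996).

[K] J. Kawakami, Scattering and blow up for nonlinear Schrödinger equation with the averaged nonlinearity, arXiv:2310.18731.

[KeM] C. Kenig, F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case, *Invent. Math.* 166 (2006).

[KM] J. Kawakami, J. Murphy, Small and large data scattering for the dispersion-managed NLS, arXiv:2407.11151.

[KT] M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998).

[M] J. Murphy, Large scale limit for a dispersion-managed NLS, arXiv:2504.13798.

[MV] F. Merle, L. Vega, Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schrödinger equation in 2D, *Int. Math. Res. Not.* (1998).

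[PV] F. Planchon, L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[TVZ] T. Tao, M. Visan, X. Zhang, Minimal-mass blowup solutions of the mass-critical NLS, *Forum Math.* 20 (2008).

[Wa] J. Wang, A new proof of global well-posedness for the mass-critical nonlinear Schrödinger equation and its extension to Hamiltonian systems, arXiv:2611.41180.

[We] M. Weinstein, Nonlinear Schrödinger equations and sharp interpolation estimates, *Comm. Math. Phys.* 87 (1983).

[ZGJT] V. Zharnitsky, E. Grenier, C. Jones, S. Turitsyn, Stabilizing effects of dispersion management, *Phys. D* 152–153 (2001).
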